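# Kac–Moody Realisation of the Zamolodchikov Metric in Generalised Narain Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which generalised Narain theories with central charges $(s,r)$ have the root lattice of a Kac–Moody algebra as their full charge lattice. Let $s\ge2$, $r\ge1$ and $s+r\ge4$. We prove that a symmetric Kac–Moody algebra exists if and only if the charges of spin one generate the lattice. This extends Witt's characterisation of ADE lattices to indefinite signature, and the statement fails in rank three. For non-simply-laced algebras we prove a local–global principle. Every theory in these signatures is described by a Borcherds algebra, and we find the least possible number of imaginary simple roots. The Zamolodchikov metric is thereby expressed, on all $sr$ moduli, through one Cartan matrix and its inverse.

## 1 Introduction

Ensembles of free bosons give some of the few examples of holography in which both sides can be computed. The average of toroidal theories [1] over the Zamolodchikov measure is an Eisenstein series, which can be read as a sum over handlebodies in abelian Chern–Simons theory [2]. The same holds for generalised Narain theories [3], whose charges form an arbitrary non-degenerate even lattice $\Lambda$ of signature $(s,r)=(c_L,c_R)$. Such a theory carries two quadratic forms:

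**(i)** the form $p_L^2-p_R^2$ of $\Lambda$, whose Gram matrix is the Chern–Simons level matrix;

**(ii)** the Hamiltonian $p_L^2+p_R^2$, which varies over the $sr$-dimensional moduli space
$$\mathcal M_\Lambda=O(\Lambda)\backslash O(s,r)/[O(s)\times O(r)].$$

Saidi and Sammani [4] proposed to organise these theories by Lie algebras. For the self-dual lattice $II_{r,r}$ they wrote the metric as $\mathrm{tr}(\mathcal K^{-1}d\mathcal K)^2$, where $\mathcal K=xK_{\mathbf g}x^T$ and $K_{\mathbf g}$ is a Cartan matrix of finite type. For symmetric $K_{\mathbf g}$ this describes the $r(r+1)/2$ moduli with vanishing $B$-field. They left open a Lie algebraic classification of the generalised theories that covers all $sr$ moduli.

Later work realised particular lattices through codes and through the superalgebras $\mathfrak{gl}(p|q)$ [5]. Lorentzian lattices obtained from extended Dynkin diagrams have long been used in string theory [6]. When both $s$ and $r$ exceed one, the Lie algebra of physical states of a self-dual lattice is no longer of generalised Kac–Moody type [7]. The closest general criterion we know is Witt's theorem [8]: a *positive definite* even lattice is of ADE type exactly when its vectors of norm 2 generate it.

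In this paper we solve the classification problem under the standing assumption
$$s\ge2,\qquad r\ge1,\qquad n:=s+r\ge4 .\tag{1.1}$$
Up to exchanging left and right movers, the only indefinite signatures left out are $(1,1)$ and $(2,1)$. We write $Q(x)=x^2/2$ for the spin of a charge, $D=\det\Lambda$, and $\Lambda_p=\Lambda\otimes\mathbb Z_p$.

**Theorem 1.** *The following are equivalent.*

1. *$\Lambda$ is the root lattice of a symmetric Kac–Moody algebra. That is, it has a basis with $\alpha_i^2=2$ and $\alpha_i\cdot\alpha_j\le0$ for $i\ne j$.*
2. *$\Lambda$ is generated by its vectors of spin one.*
3. *For each prime $p\mid D$, the space $\Lambda/p\Lambda$ is spanned by the classes of the $x\in\Lambda$ with $Q(x)\equiv1$ modulo $p$ (modulo $8$ if $p=2$).*

Non-simply-laced algebras have simple roots of several norms $2d_i$. For these we use the Cartan bases and their $p$-adic versions, the frames, defined in Section 2.1.

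**Theorem 2.** *Let $\mathbf d=(d_1,\dots,d_n)$ be positive integers. Then $\Lambda$ has a Cartan basis of type $\mathbf d$ if and only if $\Lambda_p$ has a frame of type $\mathbf d$ for each prime $p\mid Dd_1\cdots d_n$. In that case, for any $M$, the basis can be chosen with $\alpha_i\cdot\alpha_j<-M$ for all $i\neq j$.*

Allowing imaginary simple roots brings in every theory.

**Theorem 3.** *Let $R\subset\Lambda$ be generated by the vectors of spin one, and let $\delta$ be the least number of generators of $\Lambda/R$. Then $\Lambda$ is the root lattice of a symmetric Borcherds algebra with $n-\delta$ simple roots of norm $2$ and $\delta$ imaginary simple roots. No basis of $\Lambda$ contains more than $n-\delta$ vectors of norm $2$.*

The next statement covers all self-dual theories and recovers the simply laced labels of [4].

**Corollary 4.**

*(a) If $\Lambda^*/\Lambda$ is generated by at most $n-3$ elements, then $\Lambda$ is the root lattice of a symmetric Kac–Moody algebra.*

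*(b) If $\Lambda$ is self-dual, the simple roots of any primitive ADE sublattice of rank at most $n-2$ extend to a system of simple roots for $\Lambda$. In particular, every ADE diagram of rank $r\ge2$ is a subdiagram of a Dynkin diagram with root lattice $II_{r,r}$.*

The invariant form of the Zamolodchikov metric is standard [9]. What is new here is the existence of the Cartan matrices in which to write it. The proofs combine strong approximation on affine quadrics [10] with Selberg's recurrence argument for arithmetic groups. Slicing by quadrics, and the spinor obstruction for ternary slices, are familiar from [11]. Goren and Love [12] used strong approximation to generate definite lattices by vectors of prescribed large norm. We need an exact basis, fixed norms and a sign condition on every inner product.

Section 2 sets up the realisation of the momenta and the metric. Section 3 treats low rank and shows that the hypotheses are sharp. Section 4 proves the classification, and Section 5 contains comments. Three appendices supply the local lemmas, the approximation lemma and the derivation of the metric.

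## 2 Generalised Narain CFT$_2$ and Lie algebras

### 2.1 Cartan bases and frames

A *root of type* $d\ge1$ is a vector $x\in\Lambda$ with
$$Q(x)=d,\qquad x\cdot\Lambda\subset d\,\mathbb Z .$$
The reflection in such a vector preserves $\Lambda$, so it is a T-duality. Roots of $\Lambda_p$ are defined in the same way, with $\mathbb Z_p$ in place of $\mathbb Z$.

A *Cartan basis of type* $\mathbf d$ is a $\mathbb Z$-basis of roots $\alpha_i$ of types $d_i$ with
$$K_{ij}:=\alpha_i\cdot\alpha_j\le0\qquad(i\ne j).$$
This says precisely that $K_{ij}/d_i$ is a symmetrisable generalised Cartan matrix, and that $\Lambda$ is the root lattice of its Kac–Moody algebra [13]. For a symmetric Borcherds algebra one requires $K_{ij}\le0$ for $i\ne j$, and either $K_{ii}=2$ or $K_{ii}\le0$. The simple roots with $K_{ii}\le0$ are called imaginary.

Fix a basis of $\Lambda$, and take determinants of $n$-tuples of vectors with respect to it. A *frame of type* $\mathbf d$ in $\Lambda_p$ is an $n$-tuple of roots $\xi_i$ of types $d_i$ with
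$$\det(\xi_1,\dots,\xi_n)=1 .$$
There is no sign condition on a frame. We call it *regular* if $\xi_n\cdot\xi_j\ne0$ for some $j<n$.

### 2.2 Momenta and metric

Let $K$ be the Gram matrix of the simple roots. The dual basis $\lambda^i$, defined by $\lambda^i\cdot\alpha_j=\delta^i_j$, has Gram matrix $K^{-1}$.

A point of moduli space is represented by an orthogonal splitting $\Lambda\otimes\mathbb R=V_L\oplus V_R$ into a positive and a negative definite subspace. Span $V_R$ by combinations of roots, and $V_L$ by combinations of weights:
$$\beta_a=\sum_i \mathbf x^i_a\,\alpha_i\quad(1\le a\le r),\qquad \chi^b=\sum_i \mathbf y_i^b\,\lambda^i\quad(1\le b\le s).$$
The conditions on the matrices $\mathbf x$ and $\mathbf y$ are
$$\mathbf y^T\mathbf x=0,\qquad \mathcal K:=-\mathbf x^TK\mathbf x>0,\qquad \tilde{\mathcal K}:=\mathbf y^TK^{-1}\mathbf y>0 .\tag{2.1}$$
Projecting the charge $\sum m^i\alpha_i$ onto the two subspaces gives
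$$p_L^2=m^T\mathbf y\,\tilde{\mathcal K}^{-1}\mathbf y^Tm,\qquad p_R^2=m^TK\mathbf x\,\mathcal K^{-1}\mathbf x^TKm .$$
Hence $p_L^2-p_R^2=m^TKm$ and $p_L^2+p_R^2=m^THm$, where
$$H=K+2K\mathbf x\,\mathcal K^{-1}\mathbf x^TK.\tag{2.2}$$

Near any point, after reordering the nodes, we may take
$$\mathbf x=\begin{pmatrix}1_r\\X\end{pmatrix},\qquad \mathbf y=\begin{pmatrix}-X^T\\1_s\end{pmatrix}.$$
The $sr$ entries of $X$ are then coordinates.

**Proposition 5.** *The Zamolodchikov metric is*
$$ds^2=4\,\mathrm{tr}\Big[(-\mathbf x^TK\mathbf x)^{-1}\,\omega^T\,(\mathbf y^TK^{-1}\mathbf y)^{-1}\,\omega\Big],\qquad \omega=\mathbf y^Td\mathbf x ,\tag{2.3}$$
*with $\omega=dX$ in the above coordinates. Suppose $K$ comes from a Cartan basis with $K_{ij}^2>4d_id_j$ for all $i\ne j$, as Theorem 2 allows. Then, up to a constant, (2.3) is the only symmetric two-tensor that is rational in $X$ and invariant under the $n$ simple reflections.*

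The proof is in Appendix C. To compare with [4], use the momentum–winding basis of $II_{r,r}$ and put $X=-E$, where $E=G+B$. Then $\mathcal K=\tilde{\mathcal K}=2G$, and (2.3) becomes $\mathrm{tr}(G^{-1}dE^TG^{-1}dE)$. The metric of [4] is its restriction to $B=0$ and $G=xK_{\mathbf g}x^T$.

### 2.3 Partition function

The sectors of the theory are labelled by $h\in K^{-1}\mathbb Z^n/\mathbb Z^n$, and
$$Z_h=\frac1{\eta^s\bar\eta^{\,r}}\sum_{m\in\mathbb Z^n+h}\exp\big(i\pi\tau_1\,m^TKm-\pi\tau_2\,m^THm\big).$$
For $n>4$ the average of this theta series is the Siegel–Eisenstein series of $K$ [3]. The symmetrised Cartan matrix is therefore the level matrix of the bulk Chern–Simons theory.

## 3 Low rank theories

**(1) Theorem 1 fails in rank three.** Take $Q=x_1x_2+17x_3^2$, which has signature $(2,1)$ and $D=-34$. The vectors
$$(1,1,0),\quad(1,-16,1),\quad(2,-8,1),\quad(4,-4,1)$$
have spin one. Their integer span contains $(0,7,0)$ and $(0,2,0)$, so it is the whole lattice.

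A basis of spin-one vectors with mutual products $a,b,c$ would have Gram determinant $-34$. This means
$$a^2+b^2+c^2-abc=21 .$$
Modulo 3 the equation forces $a\equiv b\equiv c\equiv0$, and the left side is then divisible by 9. So no such basis exists. This congruence obstruction on Markoff type surfaces appears in Ghosh and Sarnak [14].

**(2) The two-torus.** Theorem 1 predicts a Cartan matrix for $II_{2,2}$. One is
$$K=\begin{pmatrix}2&0&-22&-11\\0&2&-25&-16\\-22&-25&2&0\\-11&-16&0&2\end{pmatrix}.$$
Call the upper right block $-C$. Then $\mathrm{tr}\,C^TC=1486$ and $\det C=77$, so
$$\det K=16-4\cdot1486+77^2=1 .$$
The matrix is even and indefinite, and its determinant forces signature $(2,2)$. Its lattice is therefore $II_{2,2}$.

**(3) The bound $n-3$ is optimal.** Let $Q=x_1x_2+2Q'$, with $Q'$ any non-degenerate integral quadratic form in $n-2$ further variables. The discriminant group needs $n-2$ generators. Every vector of spin one has $x_1\equiv x_2\equiv1 \pmod 2$, so these vectors do not generate the lattice.

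**(4) The condition $s\ge2$ is needed.** If $s=1$, two vectors of positive norm have non-positive product only when they lie in opposite halves of the cone. No three vectors can do so pairwise. For these theories one exchanges left and right movers.

## 4 Higher rank theories

### 4.1 Construction of the simple roots

Let $\Sigma$ be the set of primes dividing $Dd_1\cdots d_n$. A sublattice $T$ is *primitive* if $\Lambda/T$ is torsion free. Null vectors are always non-zero, and lengths $|x|$ refer to a fixed Euclidean norm.

**Proposition 6.** *Let $0\le k_0\le n-2$. Let $\alpha_1,\dots,\alpha_{k_0}$ be roots of types $d_1,\dots,d_{k_0}$, with non-positive mutual products, that form a basis of a primitive positive definite sublattice. Suppose that for each $p\in\Sigma$ they are the first vectors of a regular frame $(\xi_{p,1},\dots,\xi_{p,n})$ of type $\mathbf d$. Then, for every $M>0$, they extend to a Cartan basis of type $\mathbf d$ with*
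$$\alpha_i\cdot\alpha_j<-M\qquad(i<j,\ j>k_0).\tag{4.1}$$

Each new root will be placed far out along the light cone, which controls the signs. Congruences will keep the span primitive.

*Proof.* We construct $x_k\in\Lambda$ with $Q(x_k)=d_k$ and set $\alpha_k=\pm x_k$. For $k\le k_0$ we take $x_k=\alpha_k$.

**Step 0: the modulus and the induction.** Regularity says that the functions $Q$ and $\det(\xi_{p,1},\dots,\xi_{p,n-1},\,\cdot\,)$ have independent differentials at $\xi_{p,n}$. By the $p$-adic implicit function theorem there is a multiple $N$ of $d_1\cdots d_n$, whose prime factors are exactly those in $\Sigma$, with the following property.

> $(*)$ Let $p\in\Sigma$, and suppose $x_i\equiv\xi_{p,i} \pmod{N\Lambda_p}$ for all $i<n$. Then some $\xi\equiv\xi_{p,n}\pmod{d_n\Lambda_p}$ satisfies $Q(\xi)=d_n$ and $\det(x_1,\dots,x_{n-1},\xi)=1$.

A vector of $\Lambda$ of spin $d_i$ that is congruent to $\xi_{p,i}$ modulo $d_i\Lambda_p$ for all $p\in\Sigma$ is automatically a root of type $d_i$.

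For $k_0\le k\le n-1$ we maintain four properties:

- **(P1)** $x_i\equiv\xi_{p,i}\pmod{N\Lambda_p}$ for $i\le k$ and $p\in\Sigma$.
- **(P2)** $T_k=\mathbb Z\alpha_1+\dots+\mathbb Z\alpha_k$ is primitive and non-degenerate of rank $k$.
- **(P3)** The inequalities (4.1) hold for $j\le k$.
- **(P4)** The set $\Omega_k$ of real null vectors $u$ with $u\cdot\alpha_i<0$ for all $i\le k$ is non-empty.

At $k=k_0$ only (P4) needs an argument, and only if $k_0>0$. Take $v\in T_{k_0}\otimes\mathbb R$ with all $v\cdot\alpha_i=-1$. Since $r\ge1$, we can add to $v$ a vector of norm $-v^2$ orthogonal to $T_{k_0}$. The sum lies in $\Omega_{k_0}$.

Now let $k\le n-2$, and write $T=T_k$, $d=d_{k+1}$ and $\xi_p=\xi_{p,k+1}$.

**Step 1: the direction.** Let $v_T$ denote the orthogonal projection of $v$ onto $T\otimes\mathbb R$. If $k>0$, the quadratic form $v\mapsto v_T^2$ has rank strictly between $0$ and $n$. It is not a multiple of $Q$, so it vanishes on no open part of the light cone. Choose $u\in\Omega_k$, with $u_T^2\ne0$ if $k>0$.

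Write $u=(u_L,u_R)$ in any splitting. Since $s\ge2$, a small rotation of $u_L$ gives $u'\in\Omega_k$ with $u\cdot u'<0$.

There is then an open cone $\mathcal C\ni u$ in which every sufficiently long $\alpha$ with $Q(\alpha)=d$ satisfies
$$\alpha\cdot\alpha_i<-M\ \ (i\le k),\qquad \alpha\cdot u'<0,\qquad \det(T+\mathbb Z\alpha)=(2d-\alpha_T^2)\det T\ne0 .\tag{4.2}$$

**Step 2: preparation for the last root.** If $k<n-2$, put $\Sigma'=\Sigma$ and $N'=N$, and go to Step 3. If $k=n-2$, so that $k\geq2$, we make one real and one arithmetic preparation.

For the real one, put
$$z=(u\cdot\alpha_2)\,\alpha_1-(u\cdot\alpha_1)\,\alpha_2 .$$
Then $z\cdot u=0$. Also $z^2>0$, because the two coefficients have opposite signs and $\alpha_1\cdot\alpha_2\le0$. For small $\epsilon>0$ the vectors
$$y_-=u+\epsilon\alpha_1,\qquad y_+=u+\epsilon z+\epsilon^3\alpha_1$$
have negative product with $u$ and with every $\alpha_i$, and $y_-^2<0<y_+^2$. These strict inequalities survive when $u$ is replaced by a nearby vector. The segment from $y_-$ to $y_+$ meets the light cone. After shrinking $\mathcal C$ we therefore have:

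> $(**)$ For $\alpha\in\mathcal C$, the real span of $T$ and $\alpha$ contains a null vector and a vector of negative norm, each having negative product with $\alpha_1,\dots,\alpha_{n-2}$ and $\alpha$.

For the arithmetic one, choose an odd prime $\ell\notin\Sigma$, not dividing $\det T$, such that $T/\ell T$ is isotropic. There are infinitely many, since $T$ has rank at least 2. Then $T_\ell$ contains a hyperbolic plane and represents all of $\mathbb Z_\ell$. Its orthogonal complement in $\Lambda_\ell$ is unimodular of rank 2 and represents all units.

We can therefore choose $\xi_\ell=\xi'+\xi''$, with $\xi'\in T_\ell$ and $\xi''$ in the complement, such that
$$\xi''^2=\frac{D(1+\ell)}{2d_n\det T},\qquad \xi'^2=2d-\xi''^2 .$$
Put $\Sigma'=\Sigma\cup\{\ell\}$ and $N'=N\ell^2$. Any $x\equiv\xi_\ell\pmod{\ell^2\Lambda_\ell}$ satisfies
$$2d_n\det(T+\mathbb Zx)\equiv D(1+\ell)\pmod{\ell^2}.\tag{4.3}$$

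**Step 3: a hyperplane.** Choose a real vector $w_0\ne0$ orthogonal to $T$ and to $u$, and not proportional to $u$. If $k>0$, the last condition is automatic, because $u\cdot\alpha_1\ne0$. If $k=0$, it can be met because $\dim u^\perp\ge3$.

On the light cone, the function $v\mapsto w_0\cdot v$ has non-zero differential at $u$. It therefore changes sign along a short arc of null vectors inside $\mathcal C$. The same is true for every $w$ close to $w_0$.

The rational space $T^\perp$ is non-degenerate of dimension at least 2. Approximating $w_0$ in it and rescaling, we obtain a primitive vector $w\in\Lambda^*$ such that:

- $w\perp T$ and $w^2\ne0$;
- $w$ is not proportional to $\xi_p$ for any $p\in\Sigma'$;
- $w^\perp$ contains a null vector of $\mathcal C$.

**Step 4: the new root.** We solve $Q(x)=d$, $w\cdot x=a$ for a suitable integer $a$. Choose a prime $q\ge5$ outside $\Sigma'$ at which $2dw^2$ is the square of a unit. By the Chinese remainder theorem, choose $a$ such that:

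- $a$ is $p$-adically close to $w\cdot\xi_p$ for each $p\in\Sigma'$;
- $a^2\equiv2dw^2+q\pmod{q^2}$;
- $p\nmid a$ for $p\in\{2,3\}\setminus\Sigma'$.

For $p\in\Sigma'$ the vectors $w$ and $\xi_p$ are independent. If $a$ is close enough, the implicit function theorem gives a solution congruent to $\xi_p$ modulo $N'\Lambda_p$. For $p\notin\Sigma'$, Lemma A.2 gives a solution in $\Lambda_p$ lying outside $T+p\Lambda_p$.

Apply Lemma B.1 with modulus $N'|a|$. It gives a solution $x_{k+1}\in\Lambda$ congruent to these local solutions, such that one of $\pm x_{k+1}$ lies in $\mathcal C$ and is as long as we wish. Call that vector $\alpha_{k+1}$.

Property (P1) holds by construction. Properties (P3), (P4) and non-degeneracy follow from (4.2). For primitivity we need $x_{k+1}\notin T+p\Lambda$ for every prime $p$:

- For $p\in\Sigma$ this follows from (P1).
- For $p=\ell$ it follows from (4.3).
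- For the other primes dividing $a$ it follows from the choice of local solution.
- For the remaining primes it holds because $w\cdot T=0$ and $w\cdot x_{k+1}=a$.

This completes the induction.

**Step 5: the last root.** Define $w\in\Lambda^*$ by
$$w\cdot x=\det(x_1,\dots,x_{n-1},x).$$
It is primitive by (P2), and $w^\perp$ is spanned by $T_{n-1}$. Cramer's rule gives $w^2=\det T_{n-1}/D$. By (4.3), $w^2$ is an $\ell$-adic unit and
$$2d_nw^2-1\equiv\ell\pmod{\ell^2}.$$

The system $Q(x)=d_n$, $w\cdot x=1$ is soluble in $\Lambda_p$, by $(*)$ for $p\in\Sigma$ and by Lemma A.2 otherwise. By $(**)$, the space $w^\perp$ contains a vector of $\Omega_{n-1}$. Lemma B.1, with $q=\ell$ and modulus $N$, gives arbitrarily long solutions $x_n$ whose lines approach the line of that vector.

For a suitable solution and sign, $\alpha_n=\pm x_n$ is a root of type $d_n$ satisfying (4.1). Since $\det(x_1,\dots,x_n)=1$, the $\alpha_i$ form a basis. ∎

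### 4.2 Classification of generalised Narain CFT$_2$

*Proof of Theorem 2.* A Cartan basis gives a frame at every prime, after changing the sign of one vector if necessary. Conversely, Lemma A.3 makes the given frames regular, and Proposition 6 applies with $k_0=0$. ∎

*Proof of Theorem 1.* The implications $1\Rightarrow2\Rightarrow3$ are immediate. Assume 3 and let $p\mid D$. For each vector $x$ in condition 3, $Q(x)$ is the square of a $p$-adic unit, so a unit multiple of $x$ has spin one. Choosing $n$ such vectors that are independent modulo $p$ gives a basis of $\Lambda_p$. Lemma A.4 turns it into a frame of type $(1,\dots,1)$. Now apply Theorem 2. ∎

*Proof of Theorem 3.* For $p\mid D$, let $\delta_p$ be the codimension of the span in condition 3. Put $\delta'=\max\delta_p$, with $\delta'=0$ if $|D|=1$. Then $\delta'\le\delta$. Every basis contains at least $\delta$ vectors of norm different from 2, since these vectors generate $\Lambda/R$. It therefore suffices to construct a Borcherds basis with $\delta'$ imaginary roots. This also shows that $\delta=\delta'$.

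If $\delta'=0$, use Theorem 1. Otherwise put $k=n-\delta'\le n-1$. At each $p\mid D$ choose $k$ vectors of spin one in $\Lambda_p$ that are independent modulo $p$. The induction in Steps 1–4 uses only these local vectors and does not use $(*)$. Run it with all $d_i=1$ and $N=|D|$. It yields $\alpha_1,\dots,\alpha_k$ satisfying (P2)–(P4).

By (P4), the open cone
$$\mathcal D=\{y:\ y^2<0,\ \ y\cdot\alpha_i<0\text{ for } i\le k\}$$
is non-empty. We choose a lattice vector $y\in\mathcal D$ as follows.

- If $k=n-1$, property $(**)$ lets us take $y\in T_k$.
- If $k\le n-2$, take $y_0\in\mathcal D\cap\Lambda$. Its image in $\Lambda/T_k$ is a multiple of the first vector of some basis $\bar e_1,\bar e_2,\dots$. For large $L$, the vector $y=Ly_0+e_2$ lies in $\mathcal D$ and has primitive image. Put $\alpha_{k+1}=y$.

In both cases the vectors chosen so far span a primitive sublattice containing $y$. Complete them to a basis by vectors $b_j$, and replace each $b_j$ by $b_j+L'y$ with $L'$ large. All norms and products involving the added vectors are then negative. ∎

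*Proof of Corollary 4.* (a) The bilinear form has rank at least 3 modulo every prime. Lemma A.1 and Hensel's lemma give condition 3 of Theorem 1.

(b) Take all $d_i=1$. Then $\Sigma$ is empty and Proposition 6 applies. For an ADE algebra of rank $r$, consider the pairs of weights $(\lambda,\mu)$ whose difference lies in the root lattice, with the form $\lambda^2-\mu^2$. They form the lattice $II_{r,r}$. The pairs with $\mu=0$ are a primitive copy of the root lattice, and $r\le2r-2$ when $r\ge2$. ∎

## 5 Conclusion and comments

Every generalised Narain theory satisfying (1.1) has a Lie algebra whose root lattice is its full charge lattice. Formula (2.3) gives its metric on all $sr$ moduli. Theorems 1 and 2 decide, by conditions at finitely many primes, when the algebra can be taken of Kac–Moody type. This answers the question raised in [4] in these signatures, with algebras of indefinite type in place of finite-dimensional ones.

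**(1) Finite type is not enough.** Suppose $\Lambda$ contains left and right level-one ADE root lattices whose sum has finite index. Hadamard's inequality gives $|D|\le2^n$, so only finitely many lattices of each signature arise. By contrast, Corollary 4(a) applies to
$$II_{1,1}\oplus\begin{pmatrix}2&1\\1&2j\end{pmatrix}\oplus L$$
for every integer $j$ and every non-degenerate even lattice $L$.

**(2) The bulk theory.** Adding $II_{2,2}$ to an even lattice changes neither its anyons nor its chiral central charge, and it brings the lattice under Corollary 4(a). In this sense every bosonic abelian Chern–Simons theory has a symmetric generalised Cartan matrix as a level matrix.

**(3) Scope.** The Weyl group acts by T-dualities, but we do not claim that the algebra is a symmetry at a given point of moduli space. The Cartan matrix is not unique, since $M$ is arbitrary, and the proof gives no bound on the smallest one. Signature $(2,1)$ is not classified here. It leads to Markoff type equations, for which the Hasse principle is known to fail [14].

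## Appendices

Appendix A collects the local results. Appendix B proves the approximation lemma used in Steps 4 and 5. Appendix C derives the metric.

## A Local properties of roots

**Lemma A.1.** *Let $(V,Q)$ be a quadratic space over $\mathbb F_p$ whose bilinear form has rank $m$, and let $d\ne0$. Suppose $m\ge3$, or $m=2$ and $p\ge5$. Then $V$ is spanned by the vectors outside its radical that have $Q=d$.*

*Proof.* If $m\ge3$, we can write $V=A\oplus A^\perp$ with $A$ an anisotropic plane. (For $p=2$ the rank is at least 4, and a sum of two hyperbolic planes is also a sum of two anisotropic planes.) The plane $A$ takes each non-zero value $p+1$ times, while a line takes it at most twice. So its vectors with $Q=d$ span it.

The space $A^\perp$ is spanned by vectors $y$ outside the radical. For each of these there is $a\in A$ with $Q(y+a)=d$. This proves the first case.

If $m=2$ and $p\ge5$, the conic $Q=d$ in a non-degenerate plane has $p\pm1\ge4$ points, so it spans the plane. Adding a vector of the radical does not change $Q$. ∎

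**Lemma A.2.** *Let $p\nmid dD$, let $w\in\Lambda_p$ be primitive, and let $a\in\mathbb Z_p$. Let $\bar T$ be a subspace of the hyperplane $\bar w^\perp\subset\Lambda/p\Lambda$. Suppose that $a$ is a unit, or that $p\ge5$ and $\bar T\ne\bar w^\perp$. Then some $\xi\in\Lambda_p$ has $Q(\xi)=d$, $w\cdot\xi=a$ and $\bar\xi\notin\bar T$.*

*Proof.* By Hensel's lemma it suffices to find such a vector modulo $p$ that is independent of $w$. We work modulo $p$.

Suppose $a=0$. The form on $w^\perp$ has rank at least $n-2\ge2$. Lemma A.1 gives $\xi\in w^\perp\setminus\bar T$ with $Q(\xi)=d$. It is independent of $w$, because $\xi^2\ne0=w\cdot\xi$.

Suppose $a\ne0$. Then $\xi\notin\bar T$ is automatic, and there are three cases.

- If $p=2$, Lemma A.1 gives $\xi$ with $Q(\xi)=w\cdot\xi=1$. It differs from $w$, because $w^2=0$.
- If $p$ is odd and $w^2=0$, take any $\xi$ with $w\cdot\xi=a$. Adjust $Q(\xi)$ by adding a multiple of $w$.
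- If $p$ is odd and $w^2\ne0$, take $\xi=(a/w^2)w+y$ with $0\ne y\in w^\perp$. A non-degenerate form in at least three variables takes every value on a non-zero vector, so $y$ can be chosen to give $Q(\xi)=d$. ∎

**Lemma A.3.** *If $\Lambda_p$ has a frame of type $\mathbf d$, it has a regular one.*

*Proof.* A small perturbation of a frame that preserves the norms and the determinant is again a frame.

Suppose first that the Gram matrix $G$ is diagonal. For symmetric $B$ with zero diagonal,
$$\det(G+\epsilon B)=\big(1-\epsilon^2F(B,\epsilon)\big)\det G,\qquad F(B,0)=\sum_{i<j}\frac{B_{ij}^2}{4d_id_j},$$
where $F$ is a polynomial. The form $F(B,0)$ is non-degenerate in at least six variables, so it has a zero $B_0\ne0$ over $\mathbb Q_p$. For small $\epsilon\neq0$, the implicit function theorem gives $B$ near $B_0$ with $F(B,\epsilon)=0$.

The binomial series $U=(1+\epsilon G^{-1}B)^{1/2}$ is close to the identity. It satisfies $U^TGU=G+\epsilon B$ and $\det U=1$. So it carries our frame to one with a non-diagonal Gram matrix.

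If that frame is not regular, then $\xi_i\cdot\xi_j\ne0$ for some distinct $i,j<n$. Let $\rho\ne1$ be a small rotation of the plane spanned by $\xi_j$ and $\xi_n$, and replace $\xi_i$ by $\rho\xi_i$. The norms and the determinant are unchanged, and $\rho\xi_i\cdot\xi_n\ne0$. ∎

**Lemma A.4.** *Let $p\mid D$. If $\Lambda_p$ has a basis of vectors of spin one, it has such a basis with any prescribed unit as determinant.*

*Proof.* Put $b=\xi_i\cdot\xi_j$ with $i\ne j$. Suppose $t$ is a unit and $y\in\mathbb Z_p$ satisfies
$$t^2+bty+y^2=1.\tag{A.1}$$
Replacing $\xi_i$ by $t\xi_i+y\xi_j$ then keeps the spin equal to one and multiplies the determinant by $t$. If $b$ is a unit, Hensel's lemma solves (A.1) for every $t\equiv1\pmod p$.

*Odd $p$.* The space $\Lambda/p\Lambda$ has a non-zero radical, on which $Q$ vanishes. Rescaling one direction of the radical gives an isometry with any non-zero determinant. Applying it and lifting, we fix the determinant modulo $p$. The new Gram matrix is singular modulo $p$ and has diagonal entries 2, so some $b$ is a unit. Now use (A.1).

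*The prime $2$.* If some $b$ is odd, (A.1) is soluble for all units $t$. If some $b=2b'$ with $b'$ odd, (A.1) reads
$$(y+b't)^2=1+(b'^2-1)t^2 .$$
The right side is $1$ modulo 8, so the equation is again soluble for all $t$.

In the remaining case all $b$ are divisible by 4. Gram–Schmidt diagonalises $Q$ with coefficients congruent to 1 modulo 4, which are $1$ or $5$ up to squares. Since $5x^2+5y^2\cong x^2+y^2$ over $\mathbb Z_2$, there is a basis $e_i$ in which
$$Q=x_1^2+\dots+x_{n-1}^2+\nu x_n^2,\qquad\nu\in\{1,5\}.$$

Let $t\equiv\pm3\pmod 8$. Then $1-\nu t^2$ is $8$ or $4$ modulo 16. It is not of the form $4^j(8m+7)$, so it equals $Q(y)$ for some $y$ in the $\mathbb Z_2$-span of $e_1,e_2,e_3$. The spin-one basis $e_1,\dots,e_{n-1},\,y+te_n$ has determinant $t$ relative to the $e_i$.

Finally, $2e_1+2\sqrt{-7}\,e_2+5e_3$ has spin one. Substituting it for the basis vector $e_3$ multiplies the determinant by 5. This reaches the units congruent to $\pm1$ modulo 8. ∎

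## B Integral points near the light cone

Let $\theta$ denote the spinor norm and $(\,,)_p$ the Hilbert symbol. Besides the Hasse–Minkowski theorem and Witt's extension theorem, we use four classical facts. In them $W$ is a non-degenerate indefinite rational quadratic space of dimension at least 3.

- **(F1)** The map $\theta:SO(W)\to\mathbb Q^*/\mathbb Q^{*2}$ is onto. The same holds over $\mathbb Q_p$ for every non-degenerate space of dimension at least 3 [10, 101:8 and 91:6].
- **(F2)** Fix a lattice in $W$, and rotations of trivial spinor norm at finitely many primes. Some element of $SO(W)$ approximates them as closely as desired and preserves the lattice at all other primes [10, 104:4].
- **(F3)** Let $e\in\mathbb Q^*$ and $z_p\in\mathbb Q_p^*$. Suppose the signs $(z_p,e)_p$ are almost all $1$ and have product $1$. Then some $t\in\mathbb Q^*$ has $(t,e)_p=(z_p,e)_p$ for every prime $p$ [15, Ch. III, Theorem 4].
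- **(F4)** Arithmetic subgroups have finite covolume in $SO(W\otimes\mathbb R)$ [16].

**Lemma B.1.** *Let $w\in\Lambda^*$ have $w^2\ne0$, and let $u$ be a real null vector orthogonal to $w$. Let $d$ and $a$ be integers such that the system*
$$Q(x)=d,\qquad w\cdot x=a\tag{B.1}$$
*has a solution $\xi_p\in\Lambda_p$ for every prime $p$. Suppose there is an odd prime $q\nmid D$ at which $w^2$ is a unit and $2dw^2-a^2$ has valuation one. Then, for each positive integer $N$ prime to $q$, there are solutions $x_j\in\Lambda$ with*
$$x_j\equiv\xi_p \pmod{N\Lambda_p}\ \text{ for all }p,\qquad |x_j|\to\infty,\qquad \mathbb Rx_j\to\mathbb Ru .$$

*Proof.* Put $W=w^\perp\subset\Lambda\otimes\mathbb Q$, and
$$c=(a/w^2)\,w,\qquad b=2d-a^2/w^2 .$$
The space $W$ is non-degenerate and indefinite, of dimension $n-1\ge3$. The number $b$ has valuation one at $q$. The solutions of (B.1) are the vectors $c+y$ with $y\perp w$ and $y^2=b$.

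*A rational solution.* By Hasse–Minkowski there is $y_0\in W$ with $y_0^2=b$. Let $W'$ be its orthogonal complement in $W$. For all but finitely many $p\nmid qN$ we have $c+y_0\in\Lambda_p$, and at these primes we replace $\xi_p$ by $c+y_0$. By Witt's extension theorem,
$$\xi_p=c+g_py_0,\qquad g_p\in SO(W_p),$$
with $g_p=1$ for almost all $p$.

*Spinor norms.* We claim that, after possibly changing $\xi_q$, there is $t\in\mathbb Q^*$ with
$$t\,\theta(g_p)\in\theta(SO(W'_p))\quad\text{for all }p.\tag{B.2}$$
If $n\ge5$, this holds with $t=1$ by (F1).

If $n=4$, then $W'$ is a plane. With $e=-\det W'$, the group $\theta(SO(W_p'))$ consists of the $z$ with $(z,e)_p=1$. We have $\Lambda_q=\mathbb Z_qw\oplus S_q$ with $S_q$ unimodular. Since $b$ has valuation one, $e$ has odd valuation at $q$. Hence $(z,e)_q=-1$ for a non-square unit $z$.

The lattice $S_q$ has a rotation of spinor norm $z$, namely the product of the reflections in vectors of norms $1$ and $z$. Applying it to $\xi_q-c$ keeps $\xi_q$ an integral solution and reverses the sign $(\theta(g_q),e)_q$. We may thus assume $\prod_p(\theta(g_p),e)_p=1$. Then (F3) gives (B.2).

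*An integral solution.* By (F1), choose $g\in SO(W)$ with $\theta(g)=t$, and put $y_1=gy_0$. By (B.2), choose $h_p\in SO(W_p')$ with $\theta(h_p)=t\,\theta(g_p)$. The rotation $f_p=g_ph_pg^{-1}$ has trivial spinor norm and sends $y_1$ to $\xi_p-c$.

Apply (F2) to the lattice $\Lambda\cap W$, approximating $f_p$ at the primes dividing $N$ and at the primes where $c$ or $y_1$ is not integral. We obtain $f\in SO(W)$ such that $x=c+fy_1$ lies in $\Lambda$ and satisfies the required congruences.

*The direction.* Let $\Gamma$ consist of the rotations of $W$ which, extended by fixing $w$, preserve $\Lambda$ and act trivially on $\Lambda/N\Lambda$. Every vector of $\Gamma x$ is a solution with the same congruences.

Put $y=x-c\ne0$. The light cone of $W\otimes\mathbb R$ is not contained in a union of two hyperplanes. So it contains a vector $u'$ with $u\cdot u'=1$ and $y\cdot u'\ne0$. Let $h$ be the boost $u\mapsto2u$, $u'\mapsto u'/2$ that fixes their orthogonal complement. As $m\to\infty$, the operators $2^{-m}h^m$ converge to $v\mapsto(v\cdot u')\,u$.

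By (F4), Poincaré recurrence applies to $h$ acting on $SO(W\otimes\mathbb R)/\Gamma$. It gives elements
$$\gamma_j=o_j\,h^{m_j}\,o_j'\in\Gamma,\qquad m_j\to\infty,\qquad o_j,o_j'\to1 .$$
Then $2^{-m_j}\gamma_jx\to(y\cdot u')\,u\ne0$, so $x_j=\gamma_jx$ has the required properties. ∎

## C Metric of $\mathcal M_\Lambda$

*Proof of Proposition 5.* In the normalisation of [4], the Zamolodchikov metric is the invariant metric $\tfrac12\mathrm{tr}(H^{-1}dH)^2$ [9]. The projectors onto $V_R$ and $V_L$ are
$$P=-\mathbf x\,\mathcal K^{-1}\mathbf x^TK,\qquad 1-P=K^{-1}\mathbf y\,\tilde{\mathcal K}^{-1}\mathbf y^T .$$
By (2.2), the matrix $J=K^{-1}H$ equals $1-2P$. Thus $J^2=1$ and $H^{-1}dH=J\,dJ=-dJ\,J$, which gives
$$ds^2=-2\,\mathrm{tr}(dP)^2 .$$

Differentiating $P^2=P$ gives $dP=A+A^\dagger$, where $A=(1-P)\,dP\,P$ and $\dagger$ is the adjoint with respect to $K$. Hence $ds^2=-4\,\mathrm{tr}A^\dagger A$. Differentiating $P\mathbf x=\mathbf x$ gives
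$$A\mathbf x=(1-P)\,d\mathbf x=K^{-1}\mathbf y\,\tilde{\mathcal K}^{-1}\omega .$$
The columns of $\mathbf x$ have Gram matrix $-\mathcal K$. Therefore
$$\mathrm{tr}A^\dagger A=-\mathrm{tr}\big[\mathcal K^{-1}(A\mathbf x)^TK(A\mathbf x)\big]=-\mathrm{tr}\big[\mathcal K^{-1}\omega^T\tilde{\mathcal K}^{-1}\omega\big],$$
which proves (2.3).

For uniqueness we show that the Weyl group is Zariski dense in $O(s,r)$; compare [17] for Coxeter groups. The product of the reflections in $\alpha_i$ and $\alpha_j$ acts on their plane with trace $K_{ij}^2/(d_id_j)-2>2$, and fixes the orthogonal complement. It is a boost of infinite order, so the Lie algebra of the Zariski closure contains $\alpha_i\wedge\alpha_j$. These elements span $\mathfrak{so}(s,r)$. The closure also contains a reflection, so it is the full orthogonal group.

The stabiliser of a rational tensor is Zariski closed. A Weyl invariant rational tensor is therefore $O(s,r)$ invariant. The isotropy group $O(s)\times O(r)$ acts irreducibly on the tangent space $\mathbb R^s\otimes\mathbb R^r$, so an invariant symmetric two-tensor is unique up to scale. ∎
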